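# Rational curves on the Calabi–Yau sextic in P(2,1⁴)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meurer counted the rational curves of O(2)-degree 4 on a general sextic threefold in P(2,1⁴). We prove finiteness and rigidity, and find the exact numbers, for all rational curves up to O(2)-degree 16, singular ones included. In one degree the answer differs from the instanton number of mirror symmetry. We also determine, with no bound on the degree, all rational curves in hyperplane sections of a very general sextic.

## 1. Results

We work over ℂ. Let X ⊂ P(2,1⁴) be a general hypersurface of weighted degree 6. A *rational curve* is an integral curve of geometric genus zero, possibly singular. Its *degree* is d = deg O(1)|_C. Meurer measures degrees with O(2), so his quartics have d = 2.

**Previous results.** Katz [K2] found 7884 curves with d = 1, and Meurer [Me] found 6028452 with d = 2.

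The genus zero Gromov–Witten invariants GW_d of X are now known in all degrees, by the mirror theorem of Givental and Coates–Corti–Lee–Tseng [CCLT, Cor. 1.9]. Define n_d by GW_d = Σ_{k|d} n_{d/k}/k³. Put

$$w(z,\rho)=\sum_{j\ge0}\frac{\Gamma(1+6j+6\rho)\,z^{j+\rho}}{\Gamma(1+j+\rho)^4\,\Gamma(1+2j+2\rho)},\qquad q=\exp\frac{\partial_\rho w(z,0)}{w(z,0)}.$$

The mirror theorem gives

$$3+\sum_{d\ge1}\frac{n_d\,d^3q^d}{1-q^d}=\frac{3}{(1-11664z)\,w(z,0)^2}\left(\frac{d\log z}{d\log q}\right)^3 .$$

The values n_1, …, n_8 are listed in [KKV, Table 11].

These are virtual numbers, and they do not imply finiteness. For example, on the octic in P(4,1⁴) rational curves already move in degree 2 [K2]. I know of no finiteness theorem or actual count on X for any d ≥ 3. For the quintic, finiteness (Clemens' conjecture) is known in degree at most 11 [K1, JK, Co], and for smooth curves in degree 12 [BF]. Those results do not cover X.

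**New results.**

**Theorem 1.** *Let X be general.*

(a) *X contains finitely many rational curves of degree d ≤ 8. The normalization of each is an immersion with normal bundle O(−1)².*

(b) *All these curves are smooth, except for exactly 65664 curves of degree 3, each with four nodes.*

(c) *Two distinct rational curves whose degrees sum to at most 8 are disjoint.*

(d) *For d ≤ 8, the number N_d of rational curves of degree d equals n_d, except that N_6 = n_6 − 4·65664. Thus:*

| d | N_d |
|---|---|
| 1 | 7884 |
| 2 | 6028452 |
| 3 | 11900417220, of which 11900351556 are smooth |
| 4 | 34600752005688 |
| 5 | 124595034333130080 |
| 6 | 513797193321736947660 |
| 7 | 2326721904320912944749252 |
| 8 | 11284058913384803271372834984 |

**Theorem 2.** *On a very general X, exactly 6102000 rational curves, of all degrees together, lie in a member of |O_X(1)|. They are the 7884 curves of degree 1, the 6028452 curves of degree 2, and the 65664 nodal curves of degree 3. In particular, Meurer's curves are the only rational curves of any degree that span a hyperplane.*

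Finiteness for d ≥ 9 outside hyperplane sections is not proved here.

The incidence method comes from [K1, JK]. The use of first-order deformations in §3 is in the spirit of [Cl, Xu]. The nodal curves are analogues of Vainsencher's six-nodal plane quintics [Va]. The correction in degree 6 is the analogue of Pandharipande's correction in degree 10 for the quintic [CK, §9.2].

## 2. Preliminaries

Let R = ℂ[x₁,…,x₄,y], with deg y = 2. The smooth locus Y of P(2,1⁴) is the total space of O_{P³}(2), with projection π: Y → P³. Let A be the affine space of sextics

F = y³ + f₂(x)y² + f₄(x)y + f₆(x).

Then X = {F = 0} ⊂ Y is a triple cover of P³.

For a rational curve C ⊂ X, put C̄ = π(C) and e = deg C̄. Let m ≤ 3 be the degree of C → C̄, so that d = me. If m = 2, the other component of X ∩ π⁻¹(C̄) is a rational curve with m = 1.

The normalization φ: P¹ → C is given by binary forms (x₁,…,x₄,y) in (s,t), of degrees (d,d,d,d,2d). Modulo GL₂, these depend on 6d+1 parameters. We write L = φ\*O(1).

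We use two standard facts.

**Generic smoothness.** For a morphism of finite type I → A, the map on Zariski tangent spaces is surjective at every point over a general F.

**Pencil trick.** Let N, M be line bundles on P¹ with deg M ≥ deg N − 1. Two sections of N without common zeros give an exact sequence

0 → H⁰(M⊗N⁻¹) → H⁰(M)² → H⁰(M⊗N) → 0.

Hence W·H⁰(M) = H⁰(M⊗N) for every base-point-free W ⊂ H⁰(N).

Let A_e be the space of monic cubics in y whose coefficients are binary forms of degrees 2e, 4e, 6e. It has dimension 12e+3. Let Σ_e ⊂ A_e consist of the cubics defining a rational curve. Such a curve is given by a degree 3 map P¹ → P¹ and a form y of degree 6e, modulo reparametrization. So Σ_e is irreducible and constructible, of dimension 7 + (6e+1) − 3 = 6e+5.

**Lemma 3.** *A general X contains no rational curve with m = 3 such that C̄ is a conic or a plane cubic.*

*Proof.* The pullback of F to the normalization of C̄ would lie in Σ_e. For a conic, A → A₂ is onto, so this imposes 27 − 17 = 10 conditions. Conics have only 8 parameters. For a rational plane cubic, the image of A → A₃ has dimension 36, so this imposes at least 36 − 23 = 13 conditions. These cubics have only 11 parameters. ∎

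## 3. Curves with plane projection

**Proposition 4.** *Fix any d. A general X contains no rational curve C of degree d such that C̄ is a plane curve of degree e ≥ 3.*

*Proof.* By §2 we may assume that m = 1 or e ≥ 4. Take the plane to be x₄ = 0. Put

R′ = ℂ[x₁,x₂,x₃,y], Y′ = {x₄ = 0} ⊂ Y, f = F|_{Y′}, S = {f = 0}.

Suppose first that a nonzero element of R′₂ vanishes on C. Then C lies in a plane {x₄ = 0, y = q(x)}. Such planes form a 9-dimensional family in Y, and F restricts to an arbitrary sextic on each. Plane sextics with a rational component of degree d ∈ [3,6] form a family of dimension at most 3d − 1 + (6−d)(9−d)/2 ≤ 17. This has codimension at least 10, so the case does not occur. From now on φ\* is injective on R′₂.

**Step 1. The surface S.** The monic f ∈ R′₆ whose surface contains such a curve form a GL₃-invariant constructible set. If the proposition fails, this set has a smooth irreducible invariant stratum 𝓑 such that

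GL₄ × {F : F|_{Y′} ∈ 𝓑} → A

is dominant. We shrink 𝓑 freely and take a general F over it, so that X is smooth.

Put T = ℂf + T_f𝓑 and F₄ = (∂F/∂x₄)|_{Y′}. Surjectivity of the differential, restricted to Y′, gives

$$R'_6=T+R'_1F_4. \tag{1}$$

In particular 𝓑 has codimension at most 3.

Since F₄ has no zero on Sing S, that set is finite. The system R′₂ embeds Y′, so R′₆ generates 2-jets and separates subschemes of length at most 4. A singular point whose Hessian has corank at least 2 therefore occurs only in codimension at least 4 + 3 − 3 = 4. Hence S has only A_k singularities.

After shrinking 𝓑 their types are constant. As these singularities are simple, the family of surfaces is then locally analytically trivial. Therefore T ⊂ H⁰(𝒥(6)), where 𝒥 ⊂ O_{Y′} is generated by f and its partial derivatives.

Let Θ be the scheme defined by 𝒥, and let τ be its length. By (1), the map R′₆ → H⁰(O_Θ(6)) has rank at most 3. Hence τ ≤ 3 and this map is onto. By (1) again, R′₁ → H⁰(O_Θ(1)) is onto.

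It follows that π embeds Θ in P² as a scheme cut out by conics, and that some y − q(x) vanishes on Θ. Consequently:

- 𝒥(2) is globally generated, and h⁰(𝒥(2)) = 7 − τ;
- T has codimension at most c := 3 − τ in H⁰(𝒥(6)).

**Step 2. An obstruction.** Let B be the divisor on P¹ defined by the pullback of 𝒥. Define a rank 2 bundle 𝒦 by

$$0\to\mathcal K\to\varphi^*T_{Y'}\xrightarrow{df}L^6(-B)\to0. \tag{2}$$

Since det T_{Y′} = O(5), we have det 𝒦 = L⁻¹(B). Write ω = ω_{P¹}. Wedging with dφ gives a nonzero map κ: 𝒦 → L⁻¹(B)⊗ω. A coboundary of (2), followed by κ, defines a functional

μ: H⁰(L⁷(−2B)) → H¹(𝒦⊗L(−B)) → H¹(ω) = ℂ.

It has two properties.

(i) *For 0 ≠ q ∈ H⁰(L²(−B)), the functional μ(q·) on H⁰(L⁵(−B)) is nonzero.*

This functional is the composite H⁰(L⁵(−B)) → H¹(𝒦⊗L⁻¹) → H¹(ω). The first map is onto, because φ\*T_{Y′}⊗L⁻¹ is a quotient of O³ ⊕ L and so has no H¹. The second is onto, because the cokernel of qκ has finite support.

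(ii) *We have μ(u·φ\*g) = 0 for all u ∈ H⁰(L) and g ∈ T ∩ H⁰(𝒥²(6)).*

Let S̃ → S be the minimal resolution. Call a local section of 𝒦 *liftable* if it comes from the pullback of T_{S̃} to P¹. The residue 2-form generating ω_S is regular on S̃. By (2), it has a pole exactly along B as a functional on det 𝒦. Since dφ is liftable, κ(w) vanishes on B for every liftable w.

After shrinking 𝓑 and passing to an étale cover, φ moves in a family that lifts to the simultaneous minimal resolution. Differentiate along an arc f − εg + ⋯, allowing the equations to be rescaled. This gives v ∈ H⁰(φ\*T_{Y′}) with df(v) = φ\*g. By local triviality, we can write locally v = φ\*ξ + w. Here w is liftable, and ξ is a vector field on Y′ with ξf ≡ g mod f.

Since g ∈ 𝒥², there are also local vector fields ξ_i with coefficients in 𝒥 such that ξ_i f ≡ g mod f. The field ξ − ξ_i is tangent to S, so its flow lifts to S̃. Thus v − φ\*ξ_i is liftable, and κ(v − φ\*ξ_i) is a local section of L⁻¹⊗ω.

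The φ\*ξ_i are local lifts of φ\*g to φ\*T_{Y′}(−B). We have just shown that the cocycle κ(φ\*ξ_i − φ\*ξ_j) is a coboundary in L⁻¹⊗ω. Multiplying by u proves (ii).

Let U be the space of u ∈ H⁰(L) such that μ(u·φ\*g) = 0 for *all* g ∈ H⁰(𝒥²(6)). By (ii) and Step 1, codim U ≤ c. Since d ≥ 3, we have U ≠ 0.

**Step 3. A growth estimate.** Put V = φ\*R′₁. We show, by Castelnuovo's method, that

$$\operatorname{codim}\big(UV^k\subset H^0(L^{k+1})\big)\le c(c+1)/2\qquad(k\ge0). \tag{3}$$

Let Γ be the divisor of a general h ∈ V. It consists of e general fibres of P¹ → C̄, each with m points. Trivialize L on Γ by a general element of V. The image of V in ℂ^Γ is then spanned by 1 and a function z that separates the e fibres.

Let U_k ⊂ ℂ^Γ be the image of UV^k. Then codim U₀ ≤ c and U_{k+1} = U_k + zU_k.

If U_{k+1} = U_k, then U_k is the direct sum of its projections to the e fibres. Each projection has dimension r ≥ 1, the rank of U on a general fibre. So e(m−r) ≤ c ≤ 3. As m = 1 or e ≥ 4, this forces U_k = ℂ^Γ. Hence codim U_k ≤ max(c−k, 0).

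Multiplication by h gives codim UV^k ≤ codim UV^{k−1} + codim U_k. This proves (3).

**Step 4. The contradiction.** Put W = φ\*H⁰(𝒥(2)) ⊂ H⁰(L²(−B)) and E = UV². The space W is base-point-free of dimension 7 − τ. For every q ∈ W, the functional μ(q·) kills EW. So (i) gives

$$\operatorname{codim}\big(EW\subset H^0(L^5(-B))\big)\ge7-\tau. \tag{4}$$

If τ = 0, then EW ⊃ UV⁴, which has codimension at most 6 by (3). This contradicts (4).

In general, the pencil trick gives codim EW ≤ 2 codim E ≤ c(c+1). This contradicts (4) for τ = 2 and τ = 3.

If τ = 1, then (4) forces codim EW = 2 codim E = 6. So for every base-point-free pencil in W, the kernel in the pencil trick lies in E ⊕ E. Hence W·H⁰(L(B)) ⊂ E.

Let λ ∈ H⁰(L(−B)) come from a nonzero linear form vanishing on Θ. Since λV ⊂ W, the pencil trick gives λH⁰(L²(B)) ⊂ E. Two more applications give λH⁰(L⁶(−B)) ⊂ EW² ⊂ ker μ. This contradicts (i) for q = λx₁. ∎

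## 4. Curves of degree at most 8 with m = 1

Call C *6-normal* if R₆ → H⁰(O_C(6)) is onto.

**Lemma 5.** *Fix d and let X be general. Let C ⊂ X be a 6-normal rational curve of degree d. Assume either that C is smooth, or that C̄ spans P³ and h¹(O_C(1)) ≤ 2. Then C is smooth with normal bundle O(−1)².*

*Proof.* Let ℰ = O(1)⁴ ⊕ O(2). This bundle surjects onto T_Y, and dF: ℰ → O(6) is surjective along X. Let 𝒫 ≅ O_{P¹}(1)² be the subsheaf of φ\*ℰ generated by ∂_sφ and ∂_tφ. It is killed by dF. Put

$$\mathcal G=\mathcal E|_C+\varphi_*\mathcal P\ \subset\ \varphi_*\varphi^*\mathcal E .$$

We claim that H¹(𝒢) = 0. This is clear if C is smooth.

Otherwise, by duality, we must show that every map 𝒢 → ω_C is zero. Such a map kills the direct image of 𝒫, since H¹(𝒫) = 0. It is therefore determined by sections a_i ∈ H⁰(ω_C(−1)) and b ∈ H⁰(ω_C(−2)) satisfying

Σ a_i ∂x_i + b ∂y = 0 for ∂ = ∂_s and ∂ = ∂_t.

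Now h⁰(ω_C(−1)) ≤ 2. Hence b = 0, as otherwise the four sections bx_i would be independent. After a linear change of coordinates, a₃ = a₄ = 0. The Jacobian of the independent forms x₁, x₂ is nonzero, so a₁ = a₂ = 0. This proves the claim.

Thus any germs of φ\*ℰ over Sing C are congruent, modulo 𝒢, to a global section.

Consider dF: H⁰(φ\*ℰ) → H⁰(L⁶). By generic smoothness, its image contains φ\*R₆ = H⁰(O_C(6)). Given g ∈ H⁰(L⁶), lift it locally over Sing C, and choose a global v congruent to these lifts. Then dF(v) − g ∈ H⁰(O_C(6)). So dF is onto. Its kernel has dimension (6d+5) − (6d+1) = 4, and therefore equals H⁰(𝒫).

Suppose that P ∈ C is singular. We define a functional η on germs v of φ\*ℰ over P. Write v̄ for the image of v in φ\*T_Y, and use local coordinates on Y.

- If φ(p) = φ(q) = P with p ≠ q, choose a covector α killing φ′(p) and φ′(q) but not T_PX. Put η(v) = α(v̄(p) − v̄(q)).
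- Otherwise φ′(p) = 0 at the point p over P. Choose α killing φ″(p) but not T_PX. Put η(v) = α(v̄′(p)).

In both cases η kills 𝒢, and there is a germ w with dF(w) = 0 and η(w) ≠ 0.

Choose a global v congruent to w over P, and to 0 over the other singular points. Then η(v) ≠ 0, and dF(v) = φ\*G for some G ∈ R₆.

Apply generic smoothness to the scheme of tuples (φ,p,q,F) with F∘φ = 0 and φ(p) = φ(q). In the second case, use the tuples (φ,p,F) with F∘φ = 0 and φ′(p) = 0. This gives a section v_G with dF(v_G) = φ\*G and η(v_G) = 0. But v − v_G ∈ H⁰(𝒫), so η(v) = 0, a contradiction.

Hence C is smooth. Surjectivity of dF on sections gives H¹(ker dF) = 0. The normal bundle is a quotient of ker dF of rank 2 and degree −2, so it is O(−1)². ∎

Call a nondegenerate integral curve in P³ *exceptional* if it has degree 8 and lies on a quadric.

**Lemma 6.** *Let D ⊂ P³ be a nondegenerate integral curve of degree d ≤ 8. Then p_a(D) ≤ 9. If D is not exceptional, then h¹(O_D(1)) ≤ 2. If p_a(D) ≥ 6, then no line meets D in length 6 or more.*

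*Proof.* For any reduced space curve D′ whose general plane section has Hilbert function h, the restriction sequences give

$$h^1(O_{D'}(j))\le\sum_{k>j}\big(\deg D'-h(k)\big). \tag{5}$$

For D, uniform position gives h(1) = 3 and h(k+1) ≥ min(d, h(k)+2) [H, Ch. 3]. Thus p_a(D) ≤ 9.

Suppose that D is not exceptional. Laudal's lemma [L] says that an integral space curve of degree greater than 6 lies on a quadric if its general plane section lies on a conic. So h(2) = 6 if d = 8. In all cases, therefore, h(2) ≥ d−2 and h(3) = d. Now (5) gives h¹(O_D(1)) ≤ 2.

For a line ℓ, the Hilbert function of a general plane section of D ∪ ℓ is at least (3, d−2, d, d+1) in degrees 1 to 4. Hence

p_a(D) + length(D∩ℓ) − 1 = p_a(D∪ℓ) ≤ (d−2) + 3 + 1 ≤ 10.

This proves the last assertion for non-exceptional D.

An exceptional curve with p_a ≥ 6 either has type (3,5) on a smooth quadric or is a complete intersection (2,4). In both cases it is cut out as a scheme by quintics, so no line meets it in length 6 or more. ∎

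**Lemma 7.** *If C ⊂ X has m = 1 and d ≤ 8, and C̄ spans P³, then C is 6-normal.*

*Proof.* By [GLP], a nondegenerate integral space curve of degree d is (d−1)-regular. So sextics in x surject onto H⁰(O_{C̄}(6)). It remains to show that they and the other elements of R₆ surject onto H⁰(Q(6)), where

$$Q=\pi_*O_C/O_{\bar C}.$$

This module has length at most p_a(C̄) ≤ 9, and it is generated by y and y². The submodule generated by y gives an exact sequence

0 → O_{Z₁}(−2) → Q → O_{Z₂}(−4) → 0,

with finite schemes Z₂ ⊂ Z₁ ⊂ C̄. Thus length Z₁ ≤ 9 and length Z₂ ≤ 4. It suffices to show that Z₁ imposes independent conditions on quartics, and Z₂ on quadrics.

A finite scheme of length at most 2k+1 imposes independent conditions in degree k, unless some line meets it in length at least k+2 [BGI, Lemma 34]. For Z₁, failure would give p_a(C̄) ≥ 6 and a line meeting C̄ in length at least 6. This contradicts Lemma 6.

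For Z₂, failure would mean that Z₂ is collinear of length 4. Locally, consider the image of the ideal of C in O_{Z₂}[y]/(F). By the definition of Z₂, every element of this ideal has y²-coefficient zero. Multiplying by y and y² shows that the ideal is zero. Thus C contains X ∩ π⁻¹(Z₂), which has length 12 and lies in a hyperplane section. This is impossible for d ≤ 8. ∎

**Proposition 8.** *On a general X, every rational curve with m = 1 and d ≤ 8 is smooth and 6-normal, with normal bundle O(−1)².*

*Proof.* If d ≤ 2, then C ≅ C̄ is smooth and 6-normal, and Lemma 5 applies. If d ≥ 3, then C̄ spans P³ by Proposition 4. By Lemmas 5–7, it only remains to exclude exceptional C̄.

Exceptional rational curves have at most 24 parameters. On a fixed smooth quadric, their parametrizations have the form (u_i v_j). On a fixed cone, they have the form (hu², huv, hv², x₄). In either case the tuples depend on at most 19 parameters. Subtract 4 for GL₂ and add at most 9 for the quadric.

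Put δ = p_a(C). By Lemma 7, containing C imposes at least 49 − δ conditions on F.

If δ ≤ 7, this is at least 42. The form y has 17 coefficients, so C has at most 24 + 17 = 41 parameters.

If δ ≥ 8, then C̄ has type (3,5) or is a complete intersection (2,4). It is Gorenstein, and h⁰(O_{C̄}(2)) = 9. Also Q has length at most 1. So y is a section of 𝓗om(𝔪_P, O_{C̄})(2), for one of the finitely many singular points P of C̄. This sheaf contains O_{C̄}(2) with colength 1. Hence C has at most 24 + 10 = 34 parameters, while it imposes at least 40 conditions.

Neither case occurs on a general X. ∎

**Corollary 9.** *On a general X, each curve in Proposition 8 has the following properties.*

(a) *C̄ is smooth, and ℂ[x]_k → H⁰(L^k) is onto whenever kd+1 ≤ dim ℂ[x]_k.*

(b) *X ∩ π⁻¹(C̄) is the union of C and a smooth irreducible curve of genus 2d−1.*

*In particular, X contains no rational curve with m = 2 and e ≤ 8.*

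*Proof.* Consider the pairs (φ,F) such that φ is an embedding with 6-normal image and F∘φ = 0. They form an open subset of a projective bundle over an irreducible variety. This set is irreducible of dimension dim A + 4, and its GL₂-orbits have dimension 4. So no proper closed invariant subset dominates A. It therefore suffices to verify the open conditions (a) and (b) for one pair.

Choose x general. Then (a) holds, because a general rational space curve has maximal rank [Hi]. Take y = 0 and F = y³ + f₄y with f₄ general. The residual curve y² = −f₄(x(s,t)) is a double cover of P¹ with 4d simple branch points, which gives (b).

The last assertion follows by applying (b) to the residual rational curve of §2. ∎

## 5. The nodal curves

By Lemma 3 and §4, the remaining rational curves of degree at most 8 have the form C = X ∩ π⁻¹(ℓ), for a line ℓ. Such a curve has degree 3. By adjunction, ω_C = O_C(2), so p_a(C) = 4.

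Suppose that P_i is a node of C, with preimages p_i, q_i ∈ P¹. Glue p_i on one copy of P¹ to q_i on a second copy. This gives an unramified stable map ψ_i to X, of genus 0 and degree 6, with no nontrivial automorphisms.

**Proposition 10.** *A general X contains finitely many rational curves of the form X ∩ π⁻¹(ℓ). Each has exactly four nodes, and the normal bundles of φ, ψ₁, …, ψ₄ have no nonzero sections.*

*Proof.* Write F_ℓ ∈ A₁ for the restriction of F to π⁻¹(ℓ). Since Σ₁ has codimension 4, the set {(ℓ,F) : F_ℓ ∈ Σ₁} is irreducible of dimension dim A. It suffices to treat its general point.

Let T_k denote the Chebyshev polynomials. The curve T₃(y) = T₅(x) is parametrized by (x,y) = (T₃(z), T₅(z)) and has four nodes. Since p_a = 4, it has no other singularities. So a general member of Σ₁ has exactly four nodes P₁, …, P₄. They lie in distinct fibres of the triple cover C → ℓ.

Fix such a curve, with ℓ = {x₃ = x₄ = 0}, and write F = F_ℓ + x₃G₃ + x₄G₄. The covectors γ_i = (G₃,G₄)(P_i) can be prescribed arbitrarily, and we take them general.

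We have N_{C/X} = O_C(1)². Near a node, write F_ℓ = ab. Along the branch b = 0, a normal vector field with x₃, x₄ components u = (u₃,u₄) satisfies

a·ḃ + G₃u₃ + G₄u₄ = 0.

Thus sections of the normal bundle of φ are the pairs u ∈ H⁰(L)² such that

$$\gamma_i\,u(p_i)=\gamma_i\,u(q_i)=0\qquad(i=1,\dots,4). \tag{6}$$

Here deg L = 3. For γ₁ = γ₂ = (1,0) and γ₃ = γ₄ = (0,1), the only solution is zero. The same therefore holds for general γ_i.

By symmetry, it remains to treat ψ₁. Let K be the space of solutions of (6) for i = 2, 3, 4. By the above, dim K = 2. Let e_p, e_q: K → ℂ² be evaluation at p₁ and q₁, using one trivialization of O(1) at P₁.

*The map e_p is invertible.* Suppose that 0 ≠ u ∈ K and u(p₁) = 0. Then g = [u₃:u₄] is a map P¹ → P¹ of degree k ≤ 2, and u has at most 2−k zeros other than p₁. For i ≥ 2, the map g sends p_i and q_i to the point ker γ_i, unless u vanishes there. These three points are distinct.

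- If k = 2, then (g,π) maps P¹ birationally onto a curve of bidegree (2,3) with three singular points. But such a curve has arithmetic genus 2.
- If k = 1, then the isomorphism g identifies some pair p_i, q_i.
- If k = 0, then u vanishes on at least two of the three pairs.

Each case is impossible.

Put M = e_q e_p⁻¹. There is a nonzero pair of linear forms in x₁, x₂ satisfying the three conditions at P₂, P₃, P₄. It lies in K and has equal values at p₁ and q₁. So M has eigenvalue 1.

For u, u′ ∈ K, the determinant u∧u′ is a section of

L² = φ\*ω_C = ω_{P¹}(Σ(p_i+q_i)).

Its residues at p_i and q_i vanish for i ≥ 2. The residue theorem then gives (u∧u′)(p₁) = (u∧u′)(q₁). Thus det M = 1, and by Cayley–Hamilton, M + M⁻¹ = 2.

A normal section of ψ₁ is a pair u, u′ ∈ K such that

e_p u = e_q u′ =: w, γ₁e_q u = 0, γ₁e_p u′ = 0.

So γ₁Mw = γ₁M⁻¹w = 0, and hence γ₁w = 0. Now u and u′ both satisfy all of (6), so both vanish. ∎

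**Proposition 11.** *There are exactly 65664 such curves.*

*Proof.* Let 𝒬 be the bundle of linear forms on the Grassmannian G of lines in P³. The sextic F gives a section of Sym²𝒬 ⊕ Sym⁴𝒬 ⊕ Sym⁶𝒬. The evaluation map from A × G to this bundle is smooth. So a general section is transverse to the locus modelled on the closure Σ̄₁, and meets it only in Σ₁.

The required number is therefore the integral over G of the GL₂-equivariant class [Σ̄₁], evaluated on the Chern roots α, β of 𝒬. Put σ = α+β and θ = α−β.

Let 𝓜 be the smooth stack of unpointed genus 0 stable maps h: D → P¹ of degree 3. Let 𝐄 → 𝓜 be the rank 7 bundle with fibre H⁰(h\*O(2)). The direct image of O_D under h is locally free of rank 3, and it commutes with base change. The characteristic polynomial of multiplication by y on it defines an equivariant morphism χ: 𝐄 → A₁.

The map χ is weighted homogeneous for scaling y, and χ⁻¹(0) is supported on the zero section. Hence χ is proper. It is birational onto Σ̄₁, with inverse given by normalization. Localization therefore gives

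$$[\bar\Sigma_1]=e(\mathrm{Sym}^4)\,e(\mathrm{Sym}^6)\int_{\mathcal M}\frac1{e(\mathbf E/\mathrm{Sym}^2)},$$

where

e(Sym⁴)e(Sym⁶) = 69984 σ²(σ²−θ²)²(σ²−θ²/4)(σ²−θ²/9)(σ²−4θ²/9).

We apply Kontsevich's graph formula [Ko] for the inverse tangent Euler class.

- An edge of degree k contributes (−1)^k k^{2k}/(k!²θ^{2k}).
- A vertex of valence n, with tangent weight w = ±θ and flag weights w_i = w/k_i, contributes w^{n−1}(∏w_i)⁻¹(Σw_i⁻¹)^{n−3}.

On an edge of degree k, the sections of h\*O(2) have weights σ + jθ/k for |j| ≤ k. There are six fixed points. In the table, ε takes both values ±1, and the middle column includes division by the order of the automorphism group.

| Fixed map | Contribution | e(𝐄/Sym²) |
|---|---|---|
| irreducible triple cover | 3/(4θ⁴) | (σ²−θ²/9)(σ²−4θ²/9) |
| components of degrees 2 and 1 | −2/(3θ⁴) | σ(σ+εθ)(σ²−θ²/4) |
| three components on a contracted one | 1/(6θ⁴) | σ²(σ+εθ)² |
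| chain of three components | 1/(4θ⁴) | σ²(σ²−θ²) |

Summing gives

[Σ̄₁] = 72(351σ⁴ − 110σ²θ² − θ⁴).

On G we have σ² = c₁² and θ² = c₁² − 4c₂, with c₁⁴ = 2 and c₁²c₂ = c₂² = 1. So σ⁴, σ²θ², θ⁴ integrate to 2, −2, 10. The number is 72(702 + 220 − 10) = 65664. ∎

## 6. Disjointness

**Proposition 12.** *On a general X, distinct rational curves C₁, C₂ with d₁ + d₂ ≤ 8 are disjoint.*

*Proof.* By Corollary 9(b), their projections are distinct. In each case we show that the triples (C₁,C₂,F) with C₁ ∩ C₂ ≠ ∅ have fewer than dim A parameters. Among smooth curves, we need only consider those satisfying Corollary 9(a).

**Both curves smooth.** Assume d₁ ≥ d₂. Let ζ = φ₁⁻¹(C₂), a divisor of degree n ≥ 1.

Put r = 2 if d₂ ≤ 3, and r = 3 if d₁ = d₂ = 4. The ideal sheaf of C₂ is generated by that of C̄₂ and one form y − q(x). So it is globally generated in degree r, and n ≤ 3d₁.

By Corollary 9(a), R_{6−r} surjects onto H⁰(L₁^{6−r}). By the pencil trick, the sextics containing C₂ surject onto H⁰(L₁⁶(−ζ)). Thus C₁ ∪ C₂ imposes (6d₁+1) + (6d₂+1) − n conditions on F.

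It suffices to show that, for fixed C₂, the condition deg ζ = n has codimension greater than n. Put n′ = min(n, d₁+1). The forms x take arbitrary values on a divisor of degree n′. Mapping that divisor into the smooth curve C̄₂ imposes 2n′ conditions. Letting the divisor vary leaves at least n′ conditions on x.

Given x, there are finitely many choices of ζ, and y is prescribed on ζ. The total codimension is therefore at least

min(n, d₁+1) + min(n, 2d₁+1).

This exceeds n for 1 ≤ n ≤ 3d₁.

**C₁ smooth and C₂ nodal.** Here d₁ ≤ 5. The line ℓ = C̄₂ has 4 parameters; write it as {x₃ = x₄ = 0}. Let ζ, of degree n ≥ 1, be the common zero divisor of x₃ and x₄ on C₁.

A common factor of degree n imposes n conditions on a pair of binary forms. So C₁ has at most 6d₁+1−n parameters. The curve defined by F_ℓ ∈ Σ₁ must pass through a given point, which leaves at most 10 parameters for F_ℓ.

Fixing F_ℓ imposes 15 conditions on F. By Corollary 9(a) and the pencil trick, x₃R₅ + x₄R₅ surjects onto H⁰(L₁⁶(−ζ)). So containing C₁ imposes 6d₁+1−n further conditions. The total dimension is at most dim A + 4 + 10 − 15 < dim A.

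**Both curves nodal.** Pairs of incident lines have 7 parameters. Restriction maps A onto the 27-dimensional space of pairs in A₁ × A₁ that agree on the common fibre.

Let ρ: Σ̄₁ → ℂ³ be restriction to that fibre. It is dominant, so its general fibre has dimension 8. Since Σ̄₁ is irreducible, fibres of dimension 8+j, with j ≥ 1, occur over a set of dimension at most 2−j. That set is invariant under translation of y, so only j = 1 is possible.

The fibre product of ρ with itself thus has dimension at most max(3+16, 1+18) = 19. Its codimension is at least 8, which exceeds 7. ∎

## 7. Proofs of the theorems

*Proof of Theorem 1.* By Lemma 3 and Corollary 9, a rational curve of degree at most 8 either has m = 1 or is the preimage in X of a line. Propositions 8 and 10 show that its normalization is an immersion with normal bundle O(−1)². These maps are therefore isolated points of a moduli space of finite type. This proves (a). Part (b) follows from Propositions 8, 10 and 11, and (c) is Proposition 12.

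For (d), consider a genus 0 stable map of degree d ≤ 8. By (c), its image is a single rational curve C.

The maps of degree k onto C that factor through its normalization form the space of genus 0 stable maps of degree k to P¹. This space is open and closed in the moduli space, because the normal bundle is negative. It contributes 1/k³ to GW_d, by the Aspinwall–Morrison formula for normal bundle O(−1)² [Ma].

If the map does not factor through the normalization, then C is nodal and the domain has at least two non-contracted components. So d = 6 and there are exactly two, each a copy of the normalization. Stability excludes contracted components. The map is therefore one of ψ₁, …, ψ₄. By Proposition 10, each is a reduced isolated point without automorphisms, and contributes 1.

Hence, for d ≤ 8,

$$GW_d=\sum_{k\mid d}\frac{N_{d/k}}{k^3}+\begin{cases}4\cdot65664,&d=6,\\0,&d\ne6.\end{cases}$$

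Comparison with the definition of n_d gives N_d = n_d for d ≠ 6, and N_6 = n_6 − 262656. The table follows from the known values of n_d, including n_6 = 513797193321737210316. ∎

*Proof of Theorem 2.* On a very general X, Proposition 4 holds for all d simultaneously. So a rational curve in a hyperplane section projects onto a line or a conic. Corollary 9 excludes m = 2, and Lemma 3 excludes (m,e) = (3,2).

The remaining cases are (m,e) = (1,1), (1,2) and (3,1). All such curves lie in hyperplane sections, and only those with e = 2 span a hyperplane. By Theorem 1, their number is 7884 + 6028452 + 65664 = 6102000. ∎
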